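\documentclass[aps,pre,twocolumn,groupedaddress,amssymb]{revtex4}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\pc}{p_\mathrm{c}}
\newcommand{\G}{\mathrm{G}}

\begin{document}

\title{A provably reliable pseudorandom number generator and the square site percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit pseudorandom number generator is constructed for site percolation on the square lattice.
From a seed of $\mathrm{O}(\log^2 L\,\log(L/\delta))$ bits, it reproduces the crossing and wrapping probabilities of a lattice of side $L$ to within $\delta$, at every occupation probability.
The proof assumes neither a scaling form nor computational hardness.
It follows that the threshold $\pc$ can be determined to within $2^{-k}$, with certainty, in $\mathrm{O}(k^3)$ bits of memory.
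The results are asymptotic, and no new numerical value is reported.
\end{abstract}

\maketitle

\section{Introduction}

The site percolation threshold of the square lattice, $\pc$, has no known closed form, and its precise value is accessible only by computation.
Lee \cite{Lee} found that Monte Carlo estimates shift with the choice of pseudorandom number generator (PRNG).
He selected the Mersenne twister \cite{Matsumoto} by an empirical test and obtained $\pc=0.59274598(4)$.
That figure depends upon the adequacy of the generator and upon a finite size scaling form.

Other work removes one of these assumptions while keeping the other.
Transfer matrix calculations need no random numbers and give $\pc\approx0.59274605079$, but only by empirical extrapolation \cite{Jacobsen,Mertens,Yang}.
The confidence intervals of Refs.\ \cite{Balister,Riordan} need no extrapolation, but, as Riordan and Walters stress, they treat the generator output as truly random.
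H\"aggstr\"om has shown that $\pc$ is computable with no assumption at all \cite{Haggstrom}.
However, the known finite size criteria call for lattices of side exponential in the number of digits, and their direct evaluation holds at least a row of such a lattice in memory.

Empirical tests can expose a poor generator but cannot certify a good one.
Certified generators do exist for computations with little memory or communication, due to Nisan \cite{Nisan} and to Impagliazzo, Nisan and Wigderson \cite{INW}.
Their seed must be at least as long as the information passing across a cut.
For an $L\times L$ lattice this is of order $L$ bits.

This study gives a generator for which a seed of $\mathrm{O}(\log^3L)$ bits provably suffices, even for a bias as small as any fixed power of $1/L$ (theorem \ref{main}).
The generator is then used to locate $\pc$ to arbitrary precision, without either assumption above, in memory polynomial in the number of digits (theorem \ref{threshold}).
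No simulation has been run, and the numerical record of Refs.\ \cite{Jacobsen,Yang} is not improved upon.

Several ingredients are borrowed.
Each component of the generator is Nisan's construction, analysed on a tree as in Ref.\ \cite{INW}.
Making the variables pseudorandom one group at a time goes back to Ajtai and Wigderson \cite{Ajtai}, and the shifted grids are of the kind used by Chan \cite{Chan}.
That crossing clusters are few is due to Aizenman \cite{Aizenman}, and thin buffers around a cut appear in the work of Schramm and Smirnov \cite{Schramm}.
The new step is to divide the sites into classes, each buffered by the others at all large scales, and to show that the buffers remain effective when they are themselves pseudorandom.

\section{Generator}

Logarithms are to base two.
The generator fills the torus $\Lambda=(\mathbb{Z}/M\mathbb{Z})^2$, where $M=2^m$ and $m\geq4$.
A \emph{rectangle} is a product of two cyclic intervals, each of at most $M/2$ sites.
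It is therefore a planar grid, and a non-empty intersection of two rectangles is a rectangle.
The $L\times L$ lattice with free boundaries is treated as a rectangle in the smallest such torus with $M\geq2L$.

A \emph{word} is an integer $x$ with $0\leq x<2^w$.
A site holding $x$ has \emph{label} $x/2^w$, and is occupied at probability $p$ if its label is less than $p$.
Otherwise it is vacant.
Occupied paths use nearest neighbour steps, while vacant paths may also step diagonally.

The basic operation is the truncated linear congruential map
\begin{equation}\label{hash}
h(x)=\left\lfloor 2^{-w}\left((ax+b)\bmod 2^{2w}\right)\right\rfloor ,
\end{equation}
with $a$ and $b$ independent and uniform modulo $2^{2w}$.
For distinct words $x$ and $y$, the words $h(x)$ and $h(y)$ are independent and uniform \cite{Dietzfelbinger}.
Indeed, $y-x$ is an odd multiple of $2^i$ for some $i<w$.
The residue $ax+b$ is uniform and independent of $a(y-x)$, which is uniform on the multiples of $2^i$.
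Any coset of those multiples meets each run of $2^w$ consecutive residues equally often.

There are $T=2m+1$ \emph{streams}, numbered $t=0,\dots,T-1$.
Stream $t$ gives site $(u,v)$ the shifted coordinates
\begin{equation}
(u+\tau_t,\,v+\tau_t)\bmod M,\qquad \tau_t=\lfloor tM/T\rfloor .
\end{equation}
In these coordinates, the \emph{cells} of level $2j$ are the aligned $2^j\times2^j$ squares, and those of level $2j+1$ are the aligned $2^{j+1}\times2^j$ rectangles.
Both kinds are said to have \emph{rank} $j$.
Level $0$ consists of single sites, and the top level, $2m-4$, consists of sixteen squares.
A cell of level $i\geq1$ is the union of two children of level $i-1$, the first being the left or lower one.

The seed of a stream comprises one uniform word for each top cell and maps $h_1,\dots,h_{2m-4}$ of the form (\ref{hash}), all independent.
A cell of level $i$ holding the word $z$ passes $z$ to its first child and $h_i(z)$ to its second.
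In this way every stream offers a word to every site.

It remains to say which offer a site accepts.
Put $r_j=\lfloor2^j/T\rfloor$.
The rank $j$ \emph{corridors} of stream $t$, for $1\leq j\leq m-3$, consist of those sites having a shifted coordinate whose residue modulo $2^j$ is less than $r_j$.

\begin{lemma}\label{cover}
For every site there is a stream none of whose corridors contains it.
\end{lemma}

\begin{pf}
Modulo $2^j$ we have $\tau_t=\lfloor2^j\ell/T\rfloor$, where $\ell=t2^{m-j}\bmod T$.
Since $T$ is odd, $\ell$ runs through $0,\dots,T-1$ as $t$ does.
These residues are cyclically spaced at least $r_j$ apart.
Each coordinate and each rank therefore excludes at most one stream, and at most $2(m-3)<T$ streams are excluded in all.
\end{pf}

The \emph{class} of a site is the least $t$ provided by lemma \ref{cover}.
The generator $\G$ gives each site the word offered by the stream of its class, the streams being independently seeded.
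The total seed length is
\begin{equation}\label{seed}
s=T\left[16w+4w(2m-4)\right]=8m(2m+1)w
\end{equation}
bits.
The word at any one site is found from the seed by at most $2m-4$ applications of equation (\ref{hash}).

\section{Test Procedure}

A \emph{domain} $D$ is either a rectangle or the whole of $\Lambda$.
The clusters of a set of sites are the connected components of its occupied sites.
An \emph{observable} is one of the following, evaluated at some fixed $p$.
\begin{enumerate}
\item The number $Z(D;X,Y)$ of clusters of $D$ meeting both of two given sets $X,Y\subseteq D$.
\item The number of occupied sites in $D$.
\item The subgroup of $\mathbb{Z}^2$ generated by the winding vectors of closed occupied walks, with $D=\Lambda$.
\end{enumerate}
The first kind includes crossing events, two point connections and the total number of clusters.
The third determines the wrapping events of Newman and Ziff \cite{Newman}.

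The generator will be compared with an ideal source one class at a time.
This section prepares for a single comparison, in which the words outside one class $t$ are held fixed.
A quantity $F$ is then a function of the class $t$ words alone.
A \emph{summary} for $F$ of a cell $Q$ of stream $t$ is a function of the class $t$ words in $Q$ with the following property.
Whatever the class $t$ words outside $Q$, any change within $Q$ that preserves the summary also preserves $F$.
Distances between probability laws are measured in total variation.

\begin{lemma}\label{tree}
Suppose that every cell below the top level has a summary for $F$ taking at most $V$ values.
Then the laws of $F$ under stream $t$ and under independent uniform words are within $M^2V2^{-w/2}$ of one another.
\end{lemma}

\begin{pf}
In experiment $i$, give the level $i$ cells independent uniform words and pass them down by $h_i,\dots,h_1$.
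Experiment $0$ gives independent words, and experiment $2m-4$ gives the stream.

To compare experiments $i-1$ and $i$, fix $h_1,\dots,h_{i-1}$.
The summary of a level $i-1$ cell is then a function of its word.
Moreover $F$ is determined by these summaries, because the cells can be changed one at a time.
Consider two siblings, and let $A$ and $B$ be the sets of words giving them specified summaries, with densities $\alpha$ and $\beta$.
Given $h_i$, that pair of summaries has probability
\begin{equation}
2^{-w}\sum_{z\in A}\mathbf{1}[h_i(z)\in B]
\end{equation}
in experiment $i$, and probability $\alpha\beta$ in experiment $i-1$.
By pairwise independence, the displayed quantity has mean $\alpha\beta$ and variance at most $\alpha\beta2^{-w}$.
Summing over pairs of summaries, the expected distance between the two laws is at most
\begin{equation}
\tfrac12\,2^{-w/2}\Big(\sum\sqrt{\alpha}\Big)\Big(\sum\sqrt{\beta}\Big)\leq V2^{-w/2}.
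\end{equation}
Given $h_i$, different sibling pairs are independent in both experiments, so the distance between the joint laws is at most the sum over pairs.
There are fewer than $M^2$ sibling pairs over all levels.
\end{pf}

Short summaries come from the corridors.
A \emph{strip} is a rectangle with a marked axis, having $r\geq1$ sites along that axis (its width) and at most $5Tr$ sites along the other.
Let $Z(S)$ be the number of clusters of a strip $S$ that cross its width.
This is an observable of the first kind, with domain $S$.
Fix an integer $K\geq2T$, and call $S$ \emph{overloaded} if $Z(S)>K$.

Let $Q=[x_0,x_1)\times[y_0,y_1)$ be a cell of rank $j\leq m-3$ with $r=r_j\geq1$, and define the rectangles
\begin{align}
Q^-&=[x_0+r,x_1)\times[y_0+r,y_1),\\
Q^+&=[x_0,x_1+r)\times[y_0,y_1+r).
\end{align}
The \emph{frame} $Q^+\setminus Q^-$ lies in the corridors of stream $t$, and so contains no site of class $t$.
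It is the union of four rectangles of width $r$, each running the full length of one side of $Q^+$.
These are strips, since $2^j<2Tr$ gives $2^{j+1}+r\leq5Tr$.

For a domain $D$, intersect $D$ with each of the four frame strips of every such cell.
Let $\mathcal{S}_t(D)$ be the list of those intersections that are non-empty and retain the full width.
Each member of the list is again a strip.

\begin{lemma}\label{summary}
Let $F$ be an observable with domain $D$ and probability $p$.
Suppose that the words outside class $t$ leave no member of $\mathcal{S}_t(D)$ overloaded at $p$.
Then every cell below the top level has a summary for $F$ taking at most $W=2^{16K+1}M^2$ values.
\end{lemma}

\begin{pf}
For an observable of the second kind, count the occupied sites of $Q\cap D$.
Consider the first and third kinds, with $X=Y=\emptyset$ for the third.
The \emph{rim} of a rectangle is the set of its sites having a neighbour outside it.

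Suppose first that $r\geq1$.
The clusters of $(Q^+\setminus Q^-)\cap D$ are fixed.
Call one of them a \emph{port} if it meets the rim of $Q^+$ and contains a site adjacent to $Q^-$.
A port thus contains a path from a neighbour of $Q^-$ to the rim.
If that path ends on the right side of $Q^+$, it starts in a column $x\leq x_1$, and from its last visit to column $x_1$ it crosses the right frame strip.
The other three sides are alike.
Distinct ports crossing the same strip give distinct crossing clusters of a member of $\mathcal{S}_t(D)$.
Hence there are at most $4K$ ports.

The summary records three things:
the partition of the ports by connection within $Q^+\cap D$;
for each block, whether its cluster meets $X$ and whether it meets $Y$;
and the number of clusters of $Q^+\cap D$ that avoid the rim and meet both $X$ and $Y$.
Choose a rim site in each port.
By planarity, the partition is non-crossing in the cyclic order of these sites.
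There are at most $4^n$ non-crossing partitions of $n$ points, so the summary takes at most $16^{4K}(M^2+1)\leq W$ values.

To see that this is a summary, note that the class $t$ sites of $Q$ lie in $Q^-$.
A frame cluster that meets the rim but is not a port has no neighbour in $Q^-$, and so is an entire cluster of $Q^+\cap D$ whatever the words in $Q^-$.
Two configurations that agree outside $Q^-$ and share the summary therefore connect the rim sites identically within $Q^+\cap D$.
They also agree on which of the rim clusters meet $X$ and $Y$.
Since $Q^+\cap D$ is joined to the rest of $D$ only through the rim, they give the same $Z(D;X,Y)$.

They give the same winding group as well.
A closed walk within $Q^+$ does not wind.
In any other closed occupied walk, each maximal piece within $Q^+$ joins two rim sites.
It can be replaced by an occupied path of the other configuration, within $Q^+$ and with the same ends.
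As $Q^+$ is a planar rectangle, the winding is unchanged.

If $r=0$ then $2^j<T$, and the rim of $Q$ has fewer than $6T$ sites.
Take $Q^+=Q$, record the states of the rim sites, and regard each occupied rim site in $D$ as a port.
The same three records then complete a summary, with at most $2^{6T}16^{6T}(M^2+1)\leq W$ values.
\end{pf}

The next estimate is what keeps the errors from growing too fast from class to class.
Here $|\cdot|$ counts sites.

\begin{lemma}\label{area}
For every stream $t$ and domain $D$,
\begin{equation}
\sum_{S\in\mathcal{S}_t(D)}|S|\leq40|D|.
\end{equation}
\end{lemma}

\begin{pf}
Let $D$ have $d$ columns, and consider left and right frame strips of rank $j$.
They contribute nothing unless $r_j\leq d$, and at most $d/2^j+1$ vertical corridors lie within the columns of $D$.
A site belongs to at most eight such strips, there being two cell shapes, two sides, and a twofold overlap of vertical ranges.
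The contribution of rank $j$ is thus at most
\begin{equation}
8|D|\left(\frac1T+\frac{r_j}{d}\,\mathbf{1}[r_j\leq d]\right).
\end{equation}
Summed over $j$, the first terms in the bracket total less than $1/2$.
The second terms total at most $2$, because $r_{j+1}\geq2r_j$.
This gives $20|D|$, and the upper and lower strips give the same.
\end{pf}

The only input special to percolation is the box crossing theorem for the square lattice and its matching lattice \cite{Russo,Kesten}, in the following form.
There is a constant $c_0>0$ such that, at $p=\pc$ and for every $r\geq1$, an $r\times3r$ rectangle has an occupied lengthwise crossing with probability at least $c_0$, and a vacant lengthwise crossing with probability at least $c_0$.
Recall also that a rectangle has an occupied crossing in one direction exactly when it has no vacant crossing in the other.
Put $\lambda=(1-c_0^3)^{1/2}$.

\begin{lemma}\label{tail}
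If the sites are independently occupied, at any common probability $p$, then a strip is overloaded with probability at most $(1-\lambda)^{-5T}\lambda^K$.
\end{lemma}

\begin{pf}
Consider occupied paths if $p\leq\pc$, and vacant paths otherwise.
By duality and monotonicity, such a path crosses the width of an $r\times3r$ rectangle with probability at most $1-c_0$.
The same bound follows for crossing an $r\times r$ square in a given direction.

Place the strip in $r$ consecutive columns of $\mathbb{Z}^2$, and divide its left side into $5T$ segments, some possibly empty, each within $r$ consecutive rows.
A crossing that starts in rows $[y,y+r)$ either stays within rows $[y-r,y+2r)$, or vertically crosses one of the squares in rows $[y-r,y)$ and $[y+r,y+2r)$.
By the Harris inequality \cite{Grimmett}, all three crossings are absent with probability at least $c_0^3$.
Hence a crossing starts from a given segment with probability at most $\lambda^2$.

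An overloaded strip has $K$ disjoint occupied crossings.
It also has $K$ disjoint vacant crossings, since by duality one lies between each consecutive pair of crossing clusters.
For any allocation of $K$ disjoint crossings to the segments, the van den Berg--Kesten inequality \cite{BK} bounds the probability by $\lambda^{2K}$.
The number of allocations is the coefficient of $x^K$ in $(1-x)^{-5T}$, which is at most $\lambda^{-K}(1-\lambda)^{-5T}$.
\end{pf}

\section{Test Results}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property.
Let $J\geq1$, $0<\delta<1/2$ and
\begin{equation}
w\geq CJ\log(JM/\delta).
\end{equation}
Take any $J$ observables, each with its own domain and occupation probability.
Their joint law under $\G$ is within $\delta$ of their joint law under independent labels uniform on $[0,1)$.
\end{theorem}

\begin{pf}
For $0\leq t\leq T$, let $P_t$ be the law under which the classes below $t$ take their words from their streams, while all other words are independent and uniform.
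Thus $P_0$ gives independent words and $P_T$ gives the output of $\G$.
Define
\begin{equation}
\varepsilon_t=\sup_{S,\,p}\frac{P_t(S\text{ is overloaded at }p)}{|S|},
\end{equation}
where $S$ runs over all strips, and put $\eta=M^2W^J2^{-w/2}$.

Consider at most $J$ observables, with domains $D_i$.
Under $P_t$ and $P_{t+1}$, the words outside class $t$ have the same law and are independent of the class $t$ words.
Condition on them.
This decides which members of the lists $\mathcal{S}_t(D_i)$ are overloaded, at the respective probabilities.
By lemma \ref{area}, the chance that any is overloaded is at most $40\varepsilon_t\sum_i|D_i|$.
If none is, lemma \ref{summary} gives every cell below the top level a joint summary with at most $W^J$ values, and lemma \ref{tree} applies.
The joint laws of the observables under $P_t$ and $P_{t+1}$ are therefore within
\begin{equation}\label{step}
40\varepsilon_t\sum_i|D_i|+\eta .
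\end{equation}

Now apply this bound to the single observable $Z(S)$, whose domain is the strip $S$ itself.
Dividing by $|S|\geq1$ gives $\varepsilon_{t+1}\leq41\varepsilon_t+\eta$, whence
\begin{equation}\label{growth}
\varepsilon_t+\eta\leq41^t(\varepsilon_0+\eta).
\end{equation}
Under $P_0$ the sites are independently occupied with probability $2^{-w}\lceil2^wp\rceil$.
Lemma \ref{tail} thus gives $\varepsilon_0\leq(1-\lambda)^{-5T}\lambda^K$.

Return to the $J$ given observables, and sum (\ref{step}) over $0\leq t<T$ using (\ref{growth}).
Truncating uniform real labels to $w$ bits alters one of the $J$ configurations with probability at most $JM^22^{-w}$.
The total distance is consequently at most
\begin{equation}\label{total}
JM^2\left\{41^T\left[\frac{\lambda^K}{(1-\lambda)^{5T}}+\eta\right]+2^{-w}\right\}.
\end{equation}
Since $T\leq3\log M$, one may take $K=\lceil C_1\log(JM/\delta)\rceil$, with $C_1$ depending only on $\lambda$, such that $K\geq2T$ and the first term contributes at most $\delta/3$.
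Then $\log W=\mathrm{O}(\log(JM/\delta))$.
For $C$ large enough, each of the other two terms also contributes at most $\delta/3$.
\end{pf}

Let $R_L(p)$ be the probability of an occupied left to right crossing of the $L\times L$ lattice.
Let $R_L^\G(p)$ be the fraction of all seeds of $\G$ that yield one.
By theorem \ref{main} and equation (\ref{seed}),
\begin{equation}\label{bias}
\sup_p\left|R_L^\G(p)-R_L(p)\right|\leq\delta
\end{equation}
is achieved with
\begin{equation}
s=\mathrm{O}\left(\log^2L\,\log(L/\delta)\right).
\end{equation}
The same holds for wrapping probabilities on $\Lambda$.

Table \ref{ct} compares this with earlier guarantees.
The $\mathrm{O}(L\log L)$ entry comes from applying the generators of Refs.\ \cite{Nisan,INW} to the $2^{\mathrm{O}(L)}$ connectivity states of a lattice row.
I know of no published unconditional guarantee with a shorter seed that holds at $\pc$.
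Benjamini, Gurel-Gurevich and Peled \cite{Benjamini} show that independence of order slightly above $\log L$ forces the correct limiting crossing probability at each fixed $p\neq\pc$.
That statement does not reach the critical window, where threshold measurements are made.

\begin{table}[tb]
\caption{Guarantees on the crossing probability of an $L\times L$ lattice, at fixed bias $\delta$.\label{ct}}
\begin{tabular}{l@{$\quad$}l@{$\quad$}l}
\hline\hline
Ref. & Source of labels & Guarantee \\
\hline
\cite{Nisan,INW} & $\mathrm{O}(L\log L)$ seed bits & Proved, all $p$ \\
\cite{Lee} & Mersenne twister & Empirical \\
\cite{Benjamini} & Limited independence & Proved, fixed $p\neq\pc$ \\
Here & $\mathrm{O}(\log^3L)$ seed bits & Proved, all $p$ \\
\hline\hline
\end{tabular}
\end{table}

\section{Threshold Determination}

Lee's most precise estimator was the median $p_\mathrm{m}(L)$ of Ziff \cite{Ziff}, which solves $R_L(p)=1/2$.
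Its pseudorandom counterpart is $p_\mathrm{m}^\G(L)=\inf\{p:R_L^\G(p)\geq1/2\}$.
The standard inequality $R_L'\geq R_L(1-R_L)/[p(1-p)]$ \cite{Grimmett} shows that $R_L'\geq3/4$ wherever $1/4\leq R_L\leq3/4$.
For $\delta\leq1/8$, equation (\ref{bias}) therefore gives
\begin{equation}
\left|p_\mathrm{m}^\G(L)-p_\mathrm{m}(L)\right|\leq2\delta .
\end{equation}
The systematic error due to the generator is thereby bounded.

In place of a scaling form, it is enough to know that the critical window is polynomially narrow.
This is well known \cite{KestenScaling}.
A short proof, in the manner of Ref.\ \cite{DRT}, is included for completeness.

\begin{lemma}\label{window}
There are constants $\gamma>0$ and $C_2$ such that, for all $L$ and $p$,
\begin{align}
R_L(p)\geq1/4&\ \Longrightarrow\ p\geq\pc-C_2L^{-\gamma},\\
R_L(p)\leq3/4&\ \Longrightarrow\ p\leq\pc+C_2L^{-\gamma}.
\end{align}
\end{lemma}

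\begin{pf}
For $p\leq\pc$, the box crossing theorem and the Harris inequality give a vacant circuit, with probability bounded below, in each of a geometric sequence of disjoint annuli.
An occupied path therefore extends a distance $d$ from a given site with probability $\mathrm{O}(d^{-\gamma})$, for some $0<\gamma<1$.
For $p\geq\pc$ the same holds for vacant paths.

If $p\leq\pc$, decide the crossing event by choosing a uniformly random column and exploring the occupied clusters that meet it.
If $p\geq\pc$, explore instead the vacant clusters that meet a random row.
Averaging the path bound over the distance to the chosen line shows that each site is examined with probability at most $\rho=\mathrm{O}(L^{-\gamma})$.

The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS} bounds the variance of the crossing indicator by $\rho$ times the expected number of pivotal sites.
By Russo's formula that number is $R_L'$, so
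\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}p}\ln\frac{R_L}{1-R_L}\geq\frac1\rho .
\end{equation}
Since $c_0\leq R_L(\pc)\leq1-c_0$, integration from $\pc$ gives both implications, with $\rho\ln(3/c_0)$ as the bound on the displacement.
\end{pf}

\begin{theorem}\label{threshold}
A rational number within $2^{-k}$ of $\pc$ can be computed
\begin{enumerate}
\item[(a)] deterministically, in $\mathrm{O}(k^3)$ bits of memory;
\item[(b)] with failure probability at most $2^{-k}$, in time $2^{\mathrm{O}(k)}$, from $\mathrm{O}(k^3)$ random bits.
\end{enumerate}
\end{theorem}

\begin{pf}
Put $\Delta=2^{-k-1}$.
Choose a power of two $L\geq2^{k+3}$, with $\log L=\mathrm{O}(k)$ and $C_2L^{-\gamma}\leq\Delta$.
Use $\G$ with $M=2L$ and $\delta=1/8$, so that $w=\mathrm{O}(k)$ and $s=\mathrm{O}(k^3)$.

Suppose that $\hat R$ approximates $R_L$ to within $1/4$ at every multiple of $\Delta$ in $[0,1]$.
Let $\hat p$ be the least such multiple with $\hat R(\hat p)\geq1/2$.
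Then $\hat p>0$, $R_L(\hat p)\geq1/4$ and $R_L(\hat p-\Delta)\leq3/4$.
Lemma \ref{window} gives
\begin{equation}
\pc-\Delta\leq\hat p\leq\pc+2\Delta .
\end{equation}
It remains to supply $\hat R$.

For (a), take $\hat R=R_L^\G$, found by running through all seeds.
The current seed and the count of crossings occupy $\mathrm{O}(s)$ bits.
The lattice is never stored, since the class and word of a site can be recomputed from the seed in $\mathrm{O}(k)$ further bits whenever needed.
Savitch's algorithm \cite{Savitch} decides connectivity from such queries in $\mathrm{O}(\log^2L)=\mathrm{O}(k^2)$ bits.

For (b), draw one map $h$ of the form (\ref{hash}) with word length $s$, at a cost of $4s$ random bits.
Let $\hat R$ be the crossing frequency over the seeds $h(0),\dots,h(I-1)$, where $I=2^{2k+6}\leq2^s$.
These seeds are uniform and pairwise independent, so $\hat R(p)$ has mean $R_L^\G(p)$ and variance at most $1/(4I)$.
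By Chebyshev's inequality, it deviates from its mean by more than $1/8$ with probability at most $16/I$.
There are at most $2^{k+2}$ values of $p$, so the total failure probability is at most $2^{-k}$.
The running time is polynomial in $L$, $I$ and $1/\Delta$.
\end{pf}

\section{Robustness}

The calculations of Refs.\ \cite{Lee,Newman} are microcanonical.
They estimate the probability $R_{L,n}$ of a crossing when exactly $n$ uniformly chosen sites are occupied.
The guarantee extends to this ensemble.
Order the sites by increasing label, breaking ties by any fixed rule, and let $R_{L,n}^\G$ be the probability under $\G$ that the first $n$ of them contain a crossing.

\begin{corollary}
There is an absolute constant $C_3$ such that, if $0<\delta<1/2$ and $w\geq C_3\log(M/\delta)$, then $|R_{L,n}^\G-R_{L,n}|\leq\delta$ for every $n$.
\end{corollary}

\begin{pf}
The case $n=0$ is trivial, so let $n\geq1$.
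Put $g=\lceil2L^4/\delta\rceil$, and let $n_i$ be the number of sites of the $L\times L$ lattice occupied at $p_i=i/g$.
For $1\leq i\leq g$, let $E_i^+$ be the event that $n_{i-1}<n=n_i$ and there is a crossing at $p_i$.
Define $E_i^-$ likewise, with no crossing.
These events are disjoint.
On $E_i^+$ the first $n$ sites contain a crossing, and on $E_i^-$ they do not.

With independent uniform labels, one of the events occurs unless two labels share an interval $[p_{i-1},p_i)$.
That has probability at most $L^4/(2g)\leq\delta/4$.
Hence the $E_i^+$ have total probability at least $R_{L,n}-\delta/4$, and the $E_i^-$ at least $1-R_{L,n}-\delta/4$.

Each event is determined by three observables.
Apply theorem \ref{main} with $J=3$ and error $\delta/(2g)$, which requires only $w=\mathrm{O}(\log(M/\delta))$.
Each total then changes by at most $\delta/2$ under $\G$.
Thus $R_{L,n}^\G\geq R_{L,n}-\delta$ and $1-R_{L,n}^\G\geq1-R_{L,n}-\delta$.
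\end{pf}

Nor does a long run need much further randomness.
The seeds $h(0),\dots,h(I-1)$ used in theorem \ref{threshold} are pairwise independent for any $I\leq2^s$.
A sample mean over them has exactly the variance of a mean over $I$ independent seeds, so the usual formula for the standard error remains valid.

The results do have limits.
The constant $C$ can be read from expression (\ref{total}) once a lower bound on $c_0$ is given, but the bounds furnished by standard proofs make it very large.
The theorem is therefore of no practical help at the lattice sizes simulated by Lee.
The deterministic algorithm economises on memory only, and takes time $2^{\mathrm{O}(k^3)}$.
The generator is tied to the geometry of the lattice, and nothing is claimed if its words are permuted among the sites, as in Lee's enumeration test.
Nothing is claimed about the Mersenne twister either.

\section{Conclusions}

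The adequacy of a generator for square site percolation, previously a matter for empirical testing, has been proved for an explicit generator with a polylogarithmic seed.
The bias is bounded at every occupation probability, for planar crossing in both ensembles and for toroidal wrapping.
Only the box crossing theorem and standard correlation inequalities were needed.

With this generator, the threshold can be found to any precision with a proved error bound, and without a finite size scaling hypothesis.
An error of at most $2^{-k}$ is attained with certainty in $\mathrm{O}(k^3)$ bits of memory.
Whether the constants can be reduced far enough to certify a calculation at present numerical precision remains open.

\end{document}
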